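\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{bott}{Theorem}
\newtheorem*{lemA}{(2.3) Lemma}
\newtheorem*{lemB}{(3.1) Lemma}
\newtheorem*{corC}{(4.2) Corollary}

\title{A short proof of K\"uchle's theorems on Fano zero loci in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uchle showed that a Fano manifold cut out of a Grassmannian by a general
section of an irreducible homogeneous vector bundle is projectively normal,
and that all its small deformations are obtained by moving the section.
We derive both results from Bott's theorem and an elementary inequality for
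sums of weights. No exterior power has to be decomposed, and no estimate from
Weyl's dimension formula is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y=Gr(k,n)$ parametrize the quotients of $\CC^n$ of dimension $k$. Let $\F$
be an irreducible homogeneous vector bundle on $Y$ that is generated by its
global sections, and let $X\subset Y$ be the zero scheme of a general section.
This note gives simpler proofs of the two main results of \cite{Ku}.

\begin{thmone}
If $X$ is a Fano manifold, then it is projectively normal in the Pl\"ucker
embedding.
\end{thmone}

A Fano manifold is understood to be nonempty and of positive dimension, with
$-K_X$ ample. The assertion is that, for each $r\ge1$, every section of
$\OO_X(r)$ is a form of degree $r$ in the Pl\"ucker coordinates.

\begin{thmtwo}
If $X$ is a Fano manifold, then each sufficiently small deformation of $X$ is
the zero scheme of a section of $\F$.
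\end{thmtwo}

The approach through the Koszul complex and Bott's theorem is due to Wehler
\cite{We} and Borcea \cite{Bor}. From K\"uchle \cite{Ku} we take the preliminary
reductions, the degree count used in (5.3) below, and the observation that a
nonzero cohomology group forces a jump of about $n-k$ between the entries of
a weight of $\Lambda^p\F$. Debarre and Manivel \cite{DM} study the case of sums
of symmetric powers, by estimating partial sums of such entries. As in their
vanishing theorem, we allow twists by tautological bundles and their duals.

What is new is the way the jump is excluded. In \cite{Ku}, Theorem 1 is proved by
bounding the rank of $\F$ and eliminating highest weights in succession with
Weyl's formula. Theorem 2 is reduced to seven families of highest weights, five
of which are left to a decomposition of representations that is not printed.
We bound the jump directly. If $\det\F=\OO_Y(c)$, every weight $b$ of every
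exterior power of $\F$ satisfies
\[
b_i-b_j\ \le\ c-\sum_\mu\min(\mu_i,\mu_j),
\]
where $\mu$ runs over the weights of $\F$. The Fano condition says that $c<n$.
So a jump of $n-k$ is impossible once we exhibit $k$ weights whose $i$-th and
$j$-th entries are positive. Such weights can be written down at once, unless
$\F$ has rank at most $k$ or is an exterior power or the symmetric square of the
universal quotient bundle. Each of these takes a few more lines. All
verifications are given in full.

\section*{1.}

Put $m=n-k$ and $e=\operatorname{rk}\F$, and let
$0\to\U\to\OO_Y^{\,n}\to\Q\to0$ be the tautological sequence. By Bertini's theorem
$X$ is smooth of codimension $e<km$, with normal bundle $\F|_X$. Its ideal sheaf
$\J$ has the Koszul resolution
\[
\cdots\to\Lambda^2\F^*\to\F^*\to\J\to0 .
\]
Since $Y$ is projectively normal, Theorem 1 follows if $H^1(Y,\J(r))=0$ for
$r\ge1$. Hence it follows from
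\begin{equation}\tag{1.1}
H^p(Y,\OO_Y(r)\otimes\Lambda^p\F^*)=0\qquad(p\ge1,\ r\ge1).
\end{equation}

The zero schemes of the nearby sections form a smooth family over an open subset
of $H^0(Y,\F)$. Its Kodaira--Spencer map is the composite
\[
H^0(Y,\F)\to H^0(X,\F|_X)\to H^1(X,\Theta_X).
\]
By the completeness theorem \cite{KS}, a family with surjective Kodaira--Spencer
map contains all small deformations of $X$. So Theorem 2 holds if
$H^1(Y,\F\otimes\J)$ and $H^1(X,\Theta_Y|_X)$ vanish. The sequence
\[
0\to\Q\otimes\Q^*\to\Q^{\oplus n}\to\Theta_Y\to0
\]
reduces the second condition to $H^1(X,\Q|_X)=H^2(X,(\Q\otimes\Q^*)|_X)=0$.
By the Koszul resolution, Theorem 2 therefore follows from
\begin{equation}\tag{1.2}
H^{p+\delta}(Y,\E\otimes\Lambda^p\F^*)=0\qquad(p\ge0,\ p+\delta\ge1)
\end{equation}
for the three pairs $(\E,\delta)=(\F,0)$, $(\Q,1)$, $(\Q\otimes\Q^*,2)$.

Next we normalize $\F$. It is a tensor product of Schur powers of $\Q$ and of
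$\U^*$. Recall that the irreducible representations of $GL_k$ of dimension at
most $k$ are the characters and the twists by characters of $\CC^k$ and of its
dual. Since $e<km$, one of the two factors is a line bundle.

If $k=1$ or $m=1$, then both factors are line bundles and $X$ is a hypersurface
in a projective space of dimension at least $2$. All twists of $\J$ then have
$H^1=0$. Moreover $H^1(X,\Theta_Y|_X)=0$ by the Euler sequence, because
$H^1(\OO_X(1))=H^2(\OO_X)=0$ by Kodaira vanishing. So we assume from now on that
$k,m\ge2$.

The isomorphism $Gr(k,n)\cong Gr(m,n)$ exchanges $\Q$ with $\U^*$ and preserves
$\OO(1)$. We may thus assume that $\F$ is the Schur power of $\Q$ with highest
weight $\beta=(\beta_1\ge\dots\ge\beta_k)$. Global generation gives
$\beta_k\ge0$. We put $d=\beta_1+\dots+\beta_k$, which is positive because
$X\ne\emptyset$.

\section*{2.}

Let $\eps_1,\dots,\eps_k$ be the weights of $\Q$, that is, the standard basis of
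$\mathbb Z^k$. A vector is \emph{constant} if all its entries are equal. Let $W$
be the list of the $e$ weights of $\F$, repeated according to multiplicity.
Each $\mu\in W$ has nonnegative entries with sum $d$. The list is stable under
permutations of the entries. If $\mu\in W$ and $\mu_i>\mu_j$, then
$\mu-\eps_i+\eps_j\in W$, by the representation theory of $SL_2$.

By symmetry $\sum_{\mu\in W}\mu=(c,\dots,c)$ with $c=ed/k$. Thus $\det\F=\OO_Y(c)$
and $-K_X=\OO_X(n-c)$, and the Fano condition reads
\begin{equation}\tag{2.1}
c\le m+k-1 .
\end{equation}

We use the following case of Bott's theorem \cite{Bot}.

\begin{bott}
Let $\mathcal G$ be the Schur power of $\Q$ with highest weight
$(a_1\ge\dots\ge a_k)\in\mathbb Z^k$. If $H^q(Y,\mathcal G^*)\ne0$, then there is
an integer $s$ with $0\le s\le k$ such that $q=sm$, $a_i\ge m+s$ for $i\le s$,
and $a_j\le s$ for $j>s$.
\end{bott}

Indeed, adding $(n,\dots,1)$ to the highest weight $(-a_k,\dots,-a_1,0,\dots,0)$
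of $\mathcal G^*$ gives the decreasing numbers $m+i-a_i$ $(i=k,\dots,1)$, followed
by $m,\dots,1$. There is cohomology only if no number is repeated. Its degree is
then the number of inversions, which is $sm$ if exactly $s$ of the numbers are
$\le0$.

Now suppose that a group in (1.1) or (1.2) is nonzero. For (1.1) put
$(\E,\delta)=(\OO_Y(r),0)$. Apply the theorem to the irreducible summands of
$\E^*\otimes\Lambda^p\F$. Every weight of this bundle has the form $b-\nu$, where
$\nu$ is a weight of $\E$ and
\[
b=\sum_{\mu\in I}\mu\quad\text{for a sublist $I\subset W$ of length $p$.}
\]
In particular $0\le b_i\le c$ for all $i$. We obtain $I$, $\nu$ and $s$ such that
\begin{equation}\tag{2.2}
p+\delta=sm,\qquad b_i-\nu_i\ge m+s\ \ (i\le s),\qquad b_j-\nu_j\le s\ \ (j>s).
\end{equation}
Here $s\ge1$, because $p+\delta\ge1$. Also $s\le k-1$, because $\nu$ has an entry
$\nu_i\ge0$, for which $b_i-\nu_i\le c<m+k$. Both theorems will be proved by
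showing that (2.2) is impossible.

For $A\subset\{1,\dots,k\}$ write $\mu(A)=\sum_{i\in A}\mu_i$. If $A$ and $B$ are
disjoint and have $h$ elements each, the number
\[
M_h=\sum_{\mu\in W}\min\bigl(\mu(A),\mu(B)\bigr)
\]
does not depend on their choice. We need only $h=1$ and $h=2$.

\begin{lemA}
Assume {\rm(2.2)}. If $A\subset\{1,\dots,s\}$ and $B\subset\{s+1,\dots,k\}$ have
$h$ elements each, then
\[
M_h\le h(c-m)+\nu(B)-\nu(A).
\]
If equality holds, then $\mu(B)\le\mu(A)$ for all $\mu\in I$.
\end{lemA}

\begin{proof}
We have
\[
M_h\le\sum_{\mu\notin I}\mu(A)+\sum_{\mu\in I}\mu(B)=hc-b(A)+b(B),
\]
and (2.2) gives $b(A)-b(B)\ge hm+\nu(A)-\nu(B)$. The displayed inequality is
strict if some $\mu\in I$ has $\mu(B)>\mu(A)$.
\end{proof}

\section*{3.}

The bundle $\F$ is of one of four types:
\begin{itemize}
\item[(i)] $d\le2$;
\item[(ii)] $d\ge3$ and $e\le k$, so that $\F$ is $\OO_Y(x)$, $\Q(x)$ or
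$\Q^*(x)$ for some $x\ge1$;
\item[(iii)] $\F=\Lambda^d\Q$ with $3\le d\le k-2$;
\item[(iv)] $d\ge3$, $e>k$, and $\F$ is not an exterior power of $\Q$.
\end{itemize}

\begin{lemB}
According to the type of $\F$, the following holds.
\begin{itemize}
\item[\rm(i)] $c\le m$, except that $c=m+1$ if $\F=S^2\Q$ and $n=2k$.
\item[\rm(ii)] The entries of the sum of any sublist of $W$ differ by at most $1$.
\item[\rm(iii)] $M_2\ge2(c-m)+2$, with equality only if $d=3$ and $(k,m)$ is
$(5,3)$ or $(6,5)$.
\item[\rm(iv)] $M_1\ge k$ and $(c-k-1)(d-1)\ge2k+2$.
\end{itemize}
\end{lemB}

\begin{proof}
(i) For $\F=\Q$, $\Lambda^2\Q$, $S^2\Q$ we have $c=1$, $k-1$, $k+1$. In the last
two cases $X\neq\emptyset$ means that a general skew or symmetric form in $n$
variables has an isotropic subspace of dimension $k$. This requires $2k\le n+1$
and $2k\le n$, respectively.

(ii) Up to a common constant vector, $W$ consists of $0$ alone, of
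$\eps_1,\dots,\eps_k$, or of $-\eps_1,\dots,-\eps_k$.

(iii) The weights are the indicator vectors of the $d$-element subsets of
$\{1,\dots,k\}$. Sorting the subsets by their intersection with $A\cup B$ gives
\[
M_2=4\binom{k-4}{d-2}+4\binom{k-4}{d-3}+2\binom{k-4}{d-4}
\ \ge\ 4\binom{k-3}{d-2}\ \ge\ 4k-12,
\]
and the first inequality is strict if $d>3$. It remains to compare $c-m$ with
$2k-7$. For $k\ge6$, (2.1) gives $c-m\le k-1\le2k-7$, and equality throughout
requires $k=6$. For $k=5$ we have $c=6$ and $10=e<5m$, so $c-m\le3=2k-7$. When
$d=3$ and $k=5$ or $6$, we have $c=6$ or $10$, and equality means $m=3$ or $5$.

(iv) Start from $\beta$ and, as long as possible, move one unit from an entry
$\ge2$ to an entry $0$. Every vector obtained in this way is a weight.

Suppose $d>k$. The process ends with a vector whose entries are all positive.
This vector is not constant: either it is $\beta$, and $\F$ is not a line bundle,
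or it has an entry $1$ and sum $d>k$. So it has at least $k$ distinct
permutations, and $M_1\ge k$. Further, $kc=ed$ with $e,d\ge k+1$, and $k$ does not
divide $(k+1)^2$. Hence $kc\ge(k+1)(k+2)$, so $c\ge k+4$ and
$(c-k-1)(d-1)\ge3k\ge2k+2$.

Suppose $d\le k$. The process ends with a vector of zeros and ones. It takes at
least one step, since $\F\ne\Lambda^d\Q$. Up to permutation, its last two vectors
are $(2,1^{d-2},0^{k-d+1})$ and $(1^d,0^{k-d})$, where exponents denote repetition.
Therefore the $k$ vectors
\[
\eps_1+\dots+\eps_{d-1}+\eps_l\qquad(1\le l\le k)
\]
are weights. Their first two entries are positive, so $M_1\ge k$. Counting
permutations also gives $e>k\binom{k-1}{d-2}\ge k(k-1)$, whence $c\ge3k-2$. So
$c\ge2k+2$ if $k\ge4$. The same is true for $k=3$, where $\beta$ is $(2,1,0)$ or
$(3,0,0)$ and $c=e$ is $8$ or $10$. As $d\ge3$, we get $(c-k-1)(d-1)\ge2k+2$.
\end{proof}

\section*{4.}

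\begin{proof}[Proof of Theorem 1]
If (1.1) fails, then (2.2) holds with $\delta=0$ and $\nu=(r,\dots,r)$, where
$r\ge1$. Together with (2.1) and Lemma 2.3, this gives
\begin{equation}\tag{4.1}
m+s+r\le b_1\le c\le m+k-1,\qquad b_1-b_k\ge m\ge2,\qquad M_1\le k-1 .
\end{equation}
By Lemma 3.1 these three statements exclude the types (i), (ii) and (iv),
respectively. In type (iii) we have $m<b_1\le p=sm$, so $s\ge2$. The first statement
of (4.1) gives $s\le k-2$. Hence Lemma 2.3 applies with $h=2$ and yields
$M_2\le2(c-m)$, contrary to Lemma 3.1.
\end{proof}

The argument also recovers the connectedness statement of \cite{Ku}.

\begin{corC}
A Fano zero scheme $X$ as above is connected, unless $\F=S^2\Q$ and $n=2k$.
\end{corC}

\begin{proof}
It suffices to prove (1.1) for $r=0$. Outside the stated exception, $r\ge1$ was
needed only to exclude $s=k-1$ in type (iii). In that case (2.1) and (2.2) give
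$b_i=c$ for all $i<k$. Then $I=W$ and $b$ is constant, contrary to $b_1-b_k\ge m$.
\end{proof}

\section*{5.}

We turn to Theorem 2. If $\F=S^2\Q$ and $n=2k$, then $X$ is a disjoint union of two
spinor varieties. Rational homogeneous manifolds have $H^1(\Theta)=0$ by
\cite[Theorem VII]{Bot}, so the Kodaira--Spencer map is surjective. In all other
cases we prove (1.2). Suppose it fails. Then (2.2) holds, with one of
\begin{equation}\tag{5.1}
\delta=0,\ \nu\in W;\qquad\quad
\delta=1,\ \nu=\eps_l;\qquad\quad
\delta=2,\ \nu=\eps_l-\eps_{l'},
\end{equation}
where $l=l'$ is allowed.

\medskip\noindent{\bf(5.2)} \emph{Type} (i).
We have $m+s\le b_1-\nu_1\le c+1\le m+1$. So $s=1$, $\nu_1=-1$, $\delta=2$ and
$b_1=m=p+2$. But $b_1\le p+1$, since the only possible weight with $\mu_1>1$ is
$2\eps_1$.

\medskip\noindent{\bf(5.3)} \emph{Type} (iv).
Add up the entries of $b$, bounding the first $s$ by $c$ and the others by (2.2):
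\[
(sm-\delta)d\le sc+s(k-s)+\nu_{s+1}+\dots+\nu_k .
\]
In each case of (5.1), $\delta d+\nu_{s+1}+\dots+\nu_k\le2d+1\le s(2d+1)$. Dividing
by $s$ gives $(m-2)d\le c+k$. Since $m-2\ge c-k-1$ by (2.1), we get
$(c-k-1)(d-1)\le2k+1$, contrary to Lemma 3.1.

\medskip\noindent{\bf(5.4)} \emph{In types} (ii) \emph{and} (iii) \emph{we have}
$2\le s\le k-2$.
By (2.2),
\begin{equation}\tag{$*$}
m\le(b_i-b_j)+(\nu_j-\nu_i)\qquad\text{for all pairs }i\le s<j .
\end{equation}
In these types the entries of a weight of $\F$ differ by at most $1$. So
$\nu_j-\nu_i\le1$, except that for $\delta=2$ one pair may have $\nu_j-\nu_i=2$.

It follows that $b$ is not constant. Otherwise ($*$) would force $k=m=\delta=2$
and $s=1$, hence $p=0$ and $b_1-\nu_1\le1$, contrary to (2.2). In particular
$I\ne W$, and $\F$ is not a line bundle.

Suppose $s=1$. Then (2.2) gives $b_1\ge p+1+(\delta+\nu_1)$. Since
$\delta+\nu_1\ge0$, we have $b_1>p$, so $\F$ is not an exterior power of $\Q$. Thus
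$\F=\Q(x)$ with $x\ge1$ and $c=kx+1$, or $\F=\Q^*(x)$ with $x\ge2$ and $c=kx-1$.
By ($*$) and Lemma 3.1(ii), $m=2$ if $k\ge3$, and $m\le3$ if $k=2$. Now (2.1)
leaves only $\F=\Q(1)$, which equals $\Q^*(2)$ when $k=2$. For this bundle
$b_1\le p+1$, and $\delta+\nu_1\ge1$ in each case of (5.1). This is a contradiction.

Suppose $s=k-1\ge2$, and put $A=\{1,\dots,s\}$. Then (2.1) and (2.2) give
$b(A)\ge sc+\nu(A)\ge sc-1$. On the other hand, every $\mu\in W$ has $\mu(A)\ge2$,
since either $\F=\Lambda^d\Q$ with $d\ge3$ or all entries of $\mu$ are positive.
As $I\ne W$, we get $b(A)\le sc-2$, again a contradiction.

\medskip\noindent{\bf(5.5)} \emph{Type} (ii).
Up to a constant vector, $\nu$ is $\pm\eps_l$ or $\eps_l-\eps_{l'}$. Since
$2\le s\le k-2$, we can choose $i\le s<j$ with $\nu_i\ge\nu_j$. Then ($*$) and
Lemma 3.1(ii) give $m\le1$, which is false.

\medskip\noindent{\bf(5.6)} \emph{Type} (iii).
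By (5.4), Lemma 2.3 applies with $h=2$, and always $\nu(B)-\nu(A)\le2$. Comparing
with Lemma 3.1, we find that $d=3$ and $(k,m)$ is $(5,3)$ or $(6,5)$. Moreover, for
\emph{every} choice of $A$ and $B$, equality holds in Lemma 2.3 and
$\nu(B)-\nu(A)=2$.

The last condition is impossible for $\nu=\eps_l$. For $\nu=\eps_l-\eps_{l'}$ it
would put $l'$ in every $A$ and $l$ in every $B$, forcing $k=4$. So $\delta=0$ and
$\nu=(0^s,1^{k-s})$, whence $s=k-3$. Thus $p=sm$ is $6$ or $15$, respectively.
By the equality case of Lemma 2.3, no $\mu\in I$ has two of its three ones among
the last three places. Hence $p\le\binom s3+3\binom s2$, which is $3$ or $10$,
respectively. This contradiction proves Theorem 2. \qed

\section*{6.}

We close with two remarks on direct sums of irreducible bundles.

\medskip\noindent\emph{{\rm(6.1)} Remark.}
Theorem 3 of \cite{Ku} is a supplement for fourfolds whose Picard group is
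generated by $K_X$, and it allows such sums. It is checked there against a
separate classification of these fourfolds. We do not reprove it.

\medskip\noindent\emph{{\rm(6.2)} Remark.}
Known results show that Theorem 2 does not extend to all such sums (compare
\cite[Question 7.2]{Ku}). For $\F=S^2\Q\oplus S^2\Q$ on $Gr(2,8)$, the Fano manifold
$X$ is the moduli space of stable rank two bundles with fixed odd determinant on
a hyperelliptic curve of genus $3$ \cite{DR}. Its deformations are those of the
curve \cite{NR} and depend on six parameters. Moving the section reaches only the
five-dimensional hyperelliptic locus.

\end{document}
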